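\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Exact Pareto laws and their threshold in a model of coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of the deterministic coupled map economy of S\'anchez,
Gonz\'alez-Est\'evez, L\'opez-Ruiz and Cosenza show power laws in the
distribution of wealth. We determine rigorously where this model supports a
true Pareto tail. For selection pressure $a<1$, the growth capacity has the
sharp threshold $r=(1+\sqrt{1-a^2})/a$. Below it, wealth has a ceiling
independent of the system size. At and above it, ergodic stationary states with
$\Pp(x>X)\sim AX^{-\nu}$ exist for every $\nu>1$ and for no $\nu\le1$. For $a>1$
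there is a ceiling except at the resonances $a=1/\cos(\pi/(m+1))$. At the
resonance $a=2$, independent uniform initial wealths on $[1,100]$ develop a tail
at least as heavy as $X^{-1-o(1)}$, and for an explicit family of random initial
conditions the index is exactly one. Arbitrarily weak noise in the growth
capacity destroys all these tails.

\medskip\noindent PACS: 05.45.-a, 05.45.Ra, 89.65.-s, 89.65.Gh
\end{abstract}

The upper end of the distribution of wealth is commonly described by Pareto's
law \cite{pareto}, and explaining this law is a central task of Econophysics.
Most explanations use random returns or random trades \cite{bm,ccm}. S\'anchez,
Gonz\'alez-Est\'evez, L\'opez-Ruiz and Cosenza \cite{source}, following
\cite{sl}, studied a deterministic lattice of agents instead, and fitted its
wealth density by a power law with exponent $-2.86$. Later simulations charted
the regions of good fit in one and two dimensions, with exponents between $-2.3$
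and $-3.0$ \cite{ge1,ge2}. A thermodynamic stability criterion has also been
applied to a noisy one-variable version of the model \cite{divita}. A fit over a
finite range cannot tell whether the power law continues to large wealth, and we
know of no theorem on this question. Here we find the parameters at which a
Pareto tail is possible, apart from a countable set of pressures, and all the
exponents that can occur. We also prove that at one pressure such a tail
develops from bounded random initial conditions.

In the model of \cite{source}, agent $i\in\mathbb Z$ has wealth
$x_t(i)\in[0,\infty)$, and
\begin{equation}\label{model}
x_{t+1}(i)=r\,x_t(i)\,e^{-|d_t(i)|},\qquad d_t=x_t-a\Psi x_t,\qquad
\Psi x(i)=\tfrac12[x(i-1)+x(i+1)].
\end{equation}
A ring of $N$ agents corresponds to an $N$-periodic configuration. We take
selection pressure $a>0$ and growth capacity $r>1$, and write $L=\log r$. Two
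immediate consequences of Eq.~(\ref{model}) are
\begin{equation}\label{basic}
x_{t+1}(i)\le r\,x_t(i),\qquad
|d_t(i)|=\log\frac{r\,x_t(i)}{x_{t+1}(i)}\quad\text{if }x_t(i)>0 .
\end{equation}
A \emph{stationary state} is a probability law on configurations that is
invariant under the dynamics and under translations. It has a \emph{Pareto tail
of index} $\nu$ if $\Pp(x(0)>X)\sim AX^{-\nu}$ with $A>0$. The exponent $-2.86$
thus corresponds to $\nu=1.86$. If the state is ergodic under translations,
$\Pp(x(0)>X)$ is almost surely the fraction of agents richer than $X$. A
\emph{ceiling} is a constant $K$ such that every bounded initial condition gives
$\sup_ix_t(i)\le K$ for all large $t$. In particular, a ceiling serves for all
$N$ at once. Constants $c,C,\dots$ and those implied by $O(\cdot)$ depend only on
the fixed parameters of the statement being proved.

The simplest solutions are those in which agents are perfectly adapted, that is,
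$d_t(i)=0$. Put
\[
\lambda=\frac{1+\sqrt{1-a^2}}{a}\quad(a\le1),\qquad\qquad
a_m=\frac1{\cos(\pi/(m+1))}\quad(m\ge2),
\]
so that $\lambda+1/\lambda=2/a$, $a_2=2$, $a_3=\sqrt2$ and $a_m\downarrow1$. For
$a\le1$, the initial condition $x_0(i)=A\lambda^{-|i|}$ gives, by induction,
$x_t(i)=Ar^t\lambda^{-i}$ for $i\ge t$. This is a front whose tip has wealth
\begin{equation}\label{front}
x_t(t)=A\,(r/\lambda)^t ,\qquad A>0\text{ arbitrary}.
\end{equation}
For $a=a_m$, the function $x_t(i)=r^t|\sin(\pi i/(m+1))|$ is a solution. Hence
there is no ceiling in the parameter region
\[
\UU=\{(a,r):a\le1,\ r\ge\lambda\}\ \cup\ \{(a,r):a=a_m\text{ for some }m\ge2\}.
\]
These are the only obstructions.

\begin{theorem}\label{t:ceiling}
A ceiling exists if and only if $(a,r)\notin\UU$. More precisely, the following
bounds hold for all solutions.

(a) If $a<1$, then for each $n\ge1$ there is a constant $K_n>0$ such that
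\[
x_{t+n}(i)\le\max\Big\{K_n,\ 8(r/\lambda)^n\max_{|j-i|\le n}x_t(j)\Big\}.
\]

(b) If $a>1$ is none of the $a_m$, and $n$ is the least integer with $a>a_n$,
then there is a constant $K$ such that $x_t(i)\le K$ for all $t\ge n$.
\end{theorem}

\begin{proof}
(a) Take $t=i=0$ and suppose that no $K_n$ works. Then there is a sequence of
solutions with $X=x_n(0)\to\infty$ and $x_0(j)<\frac18(\lambda/r)^nX$ for
$|j|\le n$. By Eq.~(\ref{basic}), along a subsequence $x_s(j)/X$ has a finite
limit $\xi_s(j)$ for $0\le s\le n$ and $|j|\le n$. We have $\xi_n(0)=1$ and
$\xi_{s+1}\le r\xi_s$. If $\xi_{s+1}(j)>0$ and $|j|<n$, then $d_s(j)$ stays
bounded by Eq.~(\ref{basic}), so $\xi_s(j)=a\Psi\xi_s(j)$.

Let $\gamma_w=\cosh(\frac w2\log\lambda)$. Suppose that $h=a\Psi h$ on
$\{1,\dots,w\}$ and $h(0),h(w+1)\le B$, with $B\ge0$. The function
$H(j)=B\gamma_{2j-w-1}/\gamma_{w+1}$ solves the same equation and equals $B$ at
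$0$ and $w+1$. Since $a<1$, $h-H$ has no positive interior maximum. Therefore
\begin{equation}\label{maxp}
\max_{1\le j\le w}h(j)\le B\,\gamma_{w-1}/\gamma_{w+1}.
\end{equation}
We construct intervals $I_1=\{0\}\subset I_2\subset\dots\subset I_{n+1}$, with
$|I_w|=w$ and $\xi_{n-w+1}>0$ on $I_w$. Write $T_w=\max_{I_w}\xi_{n-w+1}$. Given
$I_w$ with $w\le n$, the function $\xi_{n-w}$ is positive on $I_w$, solves
$h=a\Psi h$ there, and has maximum at least $T_w/r$. By Eq.~(\ref{maxp}), at one
of the two sites adjacent to $I_w$ it is at least
$T_w\gamma_{w+1}/(r\gamma_{w-1})$. Adding that site gives $I_{w+1}$. The product
of these factors telescopes:
\[
\max_{I_{n+1}}\xi_0=T_{n+1}\ge r^{-n}\gamma_{n+1}\gamma_n/\gamma_1\ge
\tfrac14(\lambda/r)^n .
\]
This contradicts $\xi_0\le\frac18(\lambda/r)^n$. If $r<\lambda$, choose $n$ with
$8(r/\lambda)^n\le\frac12$. Then $K_n$ is a ceiling.

(b) Otherwise, after shifting space and time, there is a sequence of solutions
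with $x_n(0)\to\infty$. Suppose that $1\le w\le n$ and that $x_{n-w+1}\to\infty$
on an interval of $w$ sites, which we label $1,\dots,w$. This is true for $w=1$.
Put $s=n-w$. By Eq.~(\ref{basic}), on this interval $x_s(j)\to\infty$ and
$|d_s(j)|\le\log(rx_s(j))=o(x_s(j))$. Multiplying $d_s(j)$ by
$\phi_j=\sin(\pi j/(w+1))$ and summing over $j$ gives
\[
\frac a2\,\phi_1\,[x_s(0)+x_s(w+1)]
=\Big[1-a\cos\frac{\pi}{w+1}+o(1)\Big]\sum_{j=1}^w\phi_jx_s(j).
\]
For $w<n$ the right side tends to $+\infty$. Along a subsequence, one of the two
adjacent sites then tends to infinity too, which gives the supposition for
$w+1$. For $w=n$ the right side is eventually negative, which is impossible.
\end{proof}

The threshold is also visible with random initial conditions. Let $a<1$,
$r>\lambda$, and let the $x_0(i)$ be independent and uniform on $[0,A]$. Almost
surely, every finite piece of the profile $A\lambda^{-|i|}$ is approximated
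arbitrarily well somewhere on the lattice. Eq.~(\ref{front}) and continuity give
$\sup_ix_t(i)\ge A(r/\lambda)^t$. Together with part (a) for large $n$, this
yields the exact growth rate of the largest fortune,
\[
\lim_{t\to\infty}\frac1t\log\sup_ix_t(i)=\log(r/\lambda)\qquad\text{almost surely}.
\]

The mean field $H=\Ee\,x(0)$ of a stationary state behaves differently: for
$a<1$ it is finite on both sides of the threshold. The proof uses the vanishing
of the mean logarithmic growth rate, a standard device for Lotka--Volterra maps
\cite{hhj}.

\begin{theorem}\label{t:mean}
If $a<1$, every stationary state has $H\le L/(1-a)$, so any Pareto index
satisfies $\nu>1$. If $(a,r)\notin\UU$, wealth is almost surely bounded by a
constant in every stationary state.
\end{theorem}

The bound on $H$ is attained by the synchronized fixed point $x=L/(1-a)$.

\begin{proof}
Let $\varphi_M(x)$ be $\log x$ truncated to $[-M,M]$. The variable
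$\varphi_M(x_1(0))-\varphi_M(x_0(0))$ has mean zero and is at most $L$. As
$M\to\infty$ it tends to $(L-|d_0(0)|)\mathbf 1_{x_0(0)>0}$. Fatou's lemma gives
$\Ee\,|d_0(0)|\mathbf 1_{x_0(0)>0}\le L$. Since $d_0\le0$ wherever $x_0=0$, the
positive part satisfies $\Ee\,d_0^+(0)\le L$.

The field $g=\sum_{k\ge0}a^k\Psi^kd_0^+$ therefore has mean at most $L/(1-a)$,
and $h=x_0-g$ satisfies $h\le a\Psi h$. If $h(i)>0$, then $h\ge h(i)/a$ at one
neighbor of $i$. Repeating this step, we keep moving in the same direction and
$h$ tends to infinity. For a stationary sequence this has probability zero. So
$x_0\le g$, which proves the bound on $H$.

Outside $\UU$, the case $a>1$ follows from Theorem~\ref{t:ceiling}(b). If $a<1$
and $r<\lambda$, choose $n$ with $8(r/\lambda)^n\le\frac12$. By iterating
Theorem~\ref{t:ceiling}(a), $x_{kn}(0)>K_n$ implies $x_0(j)\ge2^kK_n$ for some
$|j|\le kn$. Hence $\Pp(x(0)>K_n)\le(2kn+1)H/(2^kK_n)$, which tends to zero as
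$k\to\infty$.
\end{proof}

We turn to the distribution of wealth. The main result is that the restrictions
in Theorem~\ref{t:mean} are sharp.

\begin{theorem}\label{t:pareto}
(a) Let $a<1$ and $r\ge\lambda$. For every $\nu>1$ there is an ergodic
stationary state, with all wealths positive, in which
\[
\Pp(x(0)>X)=AX^{-\nu}\,[1+O(1/X)],\qquad A>0 .
\]
(b) Let $a=1$, or $a=a_m$ with $m$ even. For every $\nu>0$ there is an ergodic
stationary state with a Pareto tail of index $\nu$.
\end{theorem}

Thus, for $a\notin\{a_3,a_5,\dots\}$, \emph{a stationary Pareto tail exists if
and only if $(a,r)\in\UU$}. At the parameters $a=0.67$, $r=12$ of \cite{source}
we have $\lambda\approx2.60$. The model therefore has a stationary state with
exactly the reported index $1.86$, and also one for every other index above one.

The states in part (a) are travelling waves $x_t(i)=y_{t-i}$. Such a wave solves
Eq.~(\ref{model}) precisely when
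\begin{equation}\label{tw}
y_{n+1}=r\,y_n\exp\Big(-\Big|y_n-\frac a2(y_{n-1}+y_{n+1})\Big|\Big).
\end{equation}
Constructing chaotic waves from a profile recurrence goes back to Afraimovich
and Nekorkin \cite{an} (see also \cite{fernandez}), and our last step is a
covering argument of the kind described in \cite{zg}. The feature that we
exploit is that Eq.~(\ref{tw}) is implicit in $y_{n+1}$. When $y_n$ is large,
the profile may either keep rising or collapse, and this lets us prescribe its
peaks.

\begin{lemma}\label{l:waves}
Let $a<1$ and $r\ge\lambda$. There are constants $M_0>C_1>0$ and an integer
function $\ell(M',M)=O(M'+\log M)$ with the following property. For every cyclic
list $M_1,\dots,M_J\ge M_0$, Eq.~(\ref{tw}) has a positive periodic solution
made of $J$ consecutive blocks. The $j$th block $b_1,\dots,b_\ell$ has length
$\ell=\ell(M_{j-1},M_j)$ and satisfies
\begin{equation}\label{shape}
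b_1\le1,\qquad |b_{\ell-k}-\lambda^{-k}M_j|\le C_1\quad(0\le k<\ell).
\end{equation}
\end{lemma}

These are exact solutions on finite rings of $N=\sum_j\ell(M_{j-1},M_j)$ agents.

\begin{proof}
\emph{Two branches.} Given $(y_{n-1},y_n)=(w,y)$ with $w,y>0$, put
$z_*=2y/a-w$. Eq.~(\ref{tw}) for $z=y_{n+1}$ reads
$z=ry\exp(-\frac a2|z-z_*|)$.

Let $G(w,y)$ be the positive root of $ze^{az/2}=ry\,e^{az_*/2}$. If $y\le rw$,
then $z_*\le(2/a-1/r)y\le ry$, because $r+1/r\ge\lambda+1/\lambda=2/a$. Since
$ze^{az/2}$ increases for $z>0$, it follows that $G\ge z_*$, so $G$ solves
Eq.~(\ref{tw}). In particular $G\le ry$, and this branch can be iterated. If
also $w\le y$, then $G\ge z_*\ge\mu y$, where $\mu=2/a-1>1$.

If $w\le y$ and $y$ is large, then $z_*>1$ and $ry\,e^{-az_*/2}\le ry\,e^{-y/2}$
is small. The equation $ze^{-az/2}=ry\,e^{-az_*/2}$ then has a unique root
$F(w,y)$ in $(0,1)$. This root also solves Eq.~(\ref{tw}), and it tends to zero
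uniformly as $y\to\infty$. Both $F$ and $G$ are continuous.

\emph{One pulse.} Put $\Gamma=1+2L\lambda/(a(\lambda-1))$. For large $Y$ and
$|e|\le\Gamma$, let $w=(Y-e)/\lambda\in(0,Y]$ and define
\[
b_0=Y,\qquad b_1=F(w,Y),\qquad b_{k+1}=G(b_{k-1},b_k)\quad(k\ge1).
\]
For $k\ge1$ we have
\begin{equation}\label{Dk}
D_k:=\log\frac{rb_k}{b_{k+1}}=\frac a2(b_{k-1}+b_{k+1})-b_k\ge0 .
\end{equation}
The equations for $b_1$ and $b_2$ give
\[
\log b_1=\log Y-Y+\frac{aY}{2\lambda}+O(1),\qquad
\log b_2=\log b_1-\frac{aY}2+O(1).
\]
Hence $\log b_2=-L\,\theta(Y)+O(1)$, where
\[
\theta(Y)=(\beta Y-\log Y)/L,\qquad \beta=1+\tfrac a2(1-1/\lambda)>1 .
\]
For large $Y$ we have $D_2\le b_1+b_3\le(1+r^2)b_1\le L$, so $b_3\ge b_2$. It
follows that $\mu b_k\le b_{k+1}\le rb_k$ for $k\ge3$, and $0\le D_k\le L$ for
$k\ge2$. By Eq.~(\ref{Dk}), the numbers $e_k=b_{k+1}-\lambda b_k$ obey
$e_k=e_{k-1}/\lambda+2D_k/a$ for $k\ge2$. Since $|e_1|\le1$ for large $Y$,
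induction gives
\begin{equation}\label{ek}
|e_k|\le\Gamma\qquad(k\ge1).
\end{equation}

Define $\tau(y)=\log y/L$ for $y\le1$ and $\tau(y)=\log y/\log\lambda$ for
$y\ge1$. Consider the errors $\tau(b_{k+1})-\tau(b_k)-1$ for $k\ge3$. If
$b_{k+1}\le1$, the error is $-D_k/L=O(b_{k+1})$ by Eq.~(\ref{Dk}). If $b_k\ge1$,
it is $O(1/b_k)$ by Eq.~(\ref{ek}). As $b_k$ grows geometrically, the sum of
their absolute values is bounded. The step $k=2$ and the one step that crosses
the value $1$ each contribute $O(1)$. So there is a constant $\Gamma'$ such
that, for all large $Y$ and all $|e|\le\Gamma$,
\begin{equation}\label{clock}
|\tau(b_k)-k+\theta(Y)|\le\Gamma'\qquad(k\ge2).
\end{equation}

\emph{Joining pulses.} Put $W=4L(\Gamma'+1)$ and $C_1=W+\Gamma/(\lambda-1)$.
Choose an integer $M_0>C_1$ so large that the preceding estimates hold for
$Y\ge M_0$, and that $\theta(M_0)\ge2$. Since $\theta'\ge1/(2L)$ on
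$[2,\infty)$, we may also require that, for $M\ge M_0$,
\[
\theta(M+W)\ge\theta(M)+2\Gamma'+2,\qquad \tau(M+W)\le\tau(M)+1 .
\]
Define $\ell=\ell(M',M)=\lceil\theta(M')+\tau(M+W)+\Gamma'\rceil$. The map
$(Y,e)\mapsto(b_\ell,e_{\ell-1})$ is continuous on the rectangle
$[M',M'+W]\times[-\Gamma,\Gamma]$, and Eq.~(\ref{clock}) shows that
\begin{equation}\label{cover}
b_\ell\ge M+W\ \text{ if }Y=M',\qquad b_\ell\le M\ \text{ if }Y=M'+W .
\end{equation}
Let $(\mathcal Y_j,\mathcal E_j)$ denote this map for $(M',M)=(M_j,M_{j+1})$. We
seek points $(Y_j,\hat e_j)\in[M_j,M_j+W]\times[-\Gamma,\Gamma]$ such that, with
indices modulo $J$,
\[
\mathcal Y_j(Y_j,\hat e_j)-Y_{j+1}=0,\qquad
\mathcal E_j(Y_j,\hat e_j)-\hat e_{j+1}=0 .
\]
The Poincar\'e--Miranda theorem \cite{kulpa} states that a continuous map from a
box in $\mathbb R^D$ to $\mathbb R^D$ has a zero if, for each $k$, its $k$th
component is nonnegative on one of the two faces perpendicular to the $k$th axis
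and nonpositive on the other. By Eq.~(\ref{cover}), the first expression has
this property for the variable $Y_j$. By Eq.~(\ref{ek}), the second has it for
the variable $\hat e_{j+1}$. So a solution exists.

The last two entries of each block are then the starting pair $(w,Y)$ of the
next, so the concatenated blocks solve Eq.~(\ref{tw}). Finally, the $j$th block
has $b_\ell\in[M_j,M_j+W]$, and iterating $b_k=(b_{k+1}-e_k)/\lambda$ gives
Eq.~(\ref{shape}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pareto}]
(a) Take independent integers $M_j$ with $\Pp(M_j\ge k)=(M_0/k)^\nu$ for
$k\ge M_0$. Since $\nu>1$, the mean block length
$\bar\ell=\Ee\,\ell(M_1,M_2)$ is finite. Apply Lemma~\ref{l:waves} to
$M_1,\dots,M_J$ and shift the block index by a uniform random amount modulo $J$.
This gives a stationary sequence of pairs ($M_j$, $j$th block), in which any $J$
consecutive $M_j$ are independent. By Eq.~(\ref{shape}), these laws are tight as
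$J\to\infty$.

In a weak limit the $M_j$ are independent, with the same law. The block lengths
and Eqs.~(\ref{tw}) and (\ref{shape}) are preserved, since they are closed
conditions. No entry vanishes, for then all later entries would vanish, contrary
to $M_0>C_1$. The law of $(M_j)$ is ergodic, so almost every ergodic component
of the limit has all these properties. Fix such a component.

Concatenate the blocks, bias the law by the length of one block, and put the
origin uniformly in that block. This is the standard tower construction
\cite{petersen}. It gives an ergodic, shift-invariant law for $(y_n)$ with
\[
\Pp(y_0>X)=\bar\ell^{\,-1}\,\Ee\,\#\{1\le k\le\ell:b_k>X\}.
\]
Time evolution acts on $x(i)=y_{-i}$ as a translation, so this law is a
stationary state.

Let $n(X)=\#\{k\ge0:M>\lambda^kX\}$, where $M$ is the label of the block.
Eq.~(\ref{shape}) implies $\lambda^{-k}M\le C_1+1$ for $k\ge\ell-1$. So for
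large $X$ the number of entries above $X$ lies between $n(X+C_1)$ and
$n(X-C_1)$. Moreover,
\[
\Ee\,n(X)=\sum_{k\ge0}\Pp(M>\lambda^kX)
=\frac{M_0^\nu X^{-\nu}}{1-\lambda^{-\nu}}\,[1+O(1/X)].
\]
This proves (a), with $A=M_0^\nu/(\bar\ell\,(1-\lambda^{-\nu}))$.

(b) A configuration is a fixed point if $|d|=L$ at every site of positive
wealth. We concatenate independent blocks with this property, separated by
zeros, and choose the origin as above.

For $a=1$ use the blocks $x(j)=Lj(k-j)$, $0\le j<k$, which have $d=L$ for
$0<j<k$. Choose $k\ge2$ with probability proportional to $k^{-2\nu-2}$. With
$\sigma=2\sqrt{X/L}$, a block has $\sqrt{k^2-\sigma^2}+O(1)$ entries above $X$
if $k>\sigma$, and none otherwise. The expected number is asymptotic to a
positive constant times $\sigma^{-2\nu}$, and hence to one times $X^{-\nu}$.

For $a=a_m$, the operator $1-a\Psi$ on $\{1,\dots,m\}$ with zero boundary values
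is symmetric, and its kernel is spanned by $\phi_j=\sin(\pi j/(m+1))$. If $m$ is
even, the vector equal to $L$ for $j\le m/2$ and to $-L$ for $j>m/2$ is
orthogonal to $\phi$. It therefore equals $(1-a\Psi)\psi$ for some $\psi$. Use
the blocks $(0,M\phi+\psi)$, where $M$ is a Pareto variable of index $\nu$ whose
minimum is so large that $M\phi+\psi>0$.
\end{proof}

The states just constructed are special. At $a=2$ we can prove that a power law
develops from random initial conditions that have a density. Two adjacent agents
whose other neighbors are penniless conserve the ratio of their wealths, while
their difference follows the Ricker map $u\mapsto ru\,e^{-|u|}$. Their wealth is
then inversely proportional to their relative difference. That the reciprocal of
a random quantity gives a tail of index one is a known mechanism
\cite{sornette,ccm}. What has to be shown here is that the lattice isolates such
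pairs by itself, and often enough. Put $B=1+\log(2r^2)$.

\begin{theorem}\label{t:zipf}
Let $a=2$, and let the initial wealths be independent.

(a) Suppose that they have a common density bounded below by a positive constant
on an interval $[h_1,h_2]$ with $h_2>2h_1$. Then, for all large $X$,
\begin{equation}\label{lower}
\Pp\big(x_t(i)>X\text{ for all }t\ge3\log_rX\big)\ge
X^{-1}e^{-C(\log\log X)^3}.
\end{equation}

(b) Let $\epsilon>0$ be small enough, depending on $r$. Suppose that $x_0(i)$ is
uniform on $[0,\epsilon]$ when $3$ divides $i$, and uniform on $[B,B+\epsilon]$
otherwise. Then the first group of agents stays below $1$. Every other agent
satisfies Eq.~(\ref{lower}) and $\Pp(\sup_tx_t(i)>X)\le C/X$.
\end{theorem}

Part (a) covers the uniform distribution on $[1,100]$ used in \cite{ge1}. In
part (b), by the ergodic theorem, the fraction of agents richer than $X$ is
almost surely $X^{-1+o(1)}$ as $X\to\infty$, uniformly in $t\ge3\log_rX$.

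For the proof, write $p,v,w,q$ for the wealths at sites $0,1,2,3$, and set
\[
u=v-w,\qquad\delta=\log(v/w),\qquad s=\min(v,w),\qquad\chi=(p+q)\max(v,w).
\]
A prime denotes the next time step. Whatever happens at the other sites,
\begin{equation}\label{pair}
v'=rv\,e^{-|u-p|},\quad w'=rw\,e^{-|u+q|},\quad
p'\le rp\,e^{p-v},\quad q'\le rq\,e^{q-w}.
\end{equation}
Thus $\delta'=\delta+g(u,p,q)$, where $g=|u+q|-|u-p|$. The function $g$ is
nondecreasing and $2$-Lipschitz in $u$, is $1$-Lipschitz in $p$ and in $q$, and
satisfies $|g|\le p+q$.

We also need a bound on sensitivity. For configurations bounded by $M$, one step
multiplies the distance in the supremum norm by at most $r(1+3M)$. For initial
conditions bounded by $M$, the factor after $n$ steps is therefore at most
\begin{equation}\label{lip}
\Lambda_n=\prod_{k=0}^{n-1}r(1+3Mr^k)\le e^{Cn^2}.
\end{equation}

\begin{lemma}\label{l:pair}
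Put $c_0=Le^{-r-1}/24$ and let $0<\eta\le\eta_0=\min(1/3,L/4,c_0/B)$. Suppose
that at time $0$ we have $s\ge B$, $|u|\le r$, $|\delta|\le\eta$ and
$\chi\le\eta$. Then, for all $t\ge0$,
\[
|u_t|\le r,\qquad s_t\ge\min(Br^{t/2},c_0/\eta)\ge B,\qquad
\chi_{t+1}\le r^2e^{1-s_t}\chi_t\le\chi_t/2 .
\]
Moreover, $p+q$ at least halves at every step.
\end{lemma}

\begin{proof}
We use induction on $t$. While $s\ge B$ and $\chi\le\eta$, we have
$p+q\le\chi\le1$. Eq.~(\ref{pair}) then gives $p'+q'\le re^{1-s}(p+q)$, which
proves the claims on $\chi$ and $p+q$. It also gives
\[
|u'|\le r|u|e^{-|u|}+r\chi\le r,\qquad s'\ge rs\,e^{-|u|-\chi}.
\]
Summing $|g|\le\chi$ over earlier times shows that $|\delta|\le3\eta\le1$. Hence
$|u|=s(e^{|\delta|}-1)\le6\eta s$. If $s\le L/(24\eta)$, then
$|u|+\chi\le L/2$ and $s'\ge\sqrt r\,s$. Otherwise
$s'\ge se^{-r-1}\ge c_0/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zipf}]
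By symmetry we may take $i=1$.

\emph{Lower bound.} In both cases there are a bounded configuration $\bar x$ and
a constant $c\in(0,1]$ with three properties: $\bar x$ is symmetric under
$i\mapsto3-i$; $\bar x(1)>2\bar x(0)$; and the density of $x_0(i)$ is at least
$c$ on $[\bar x(i)-c,\bar x(i)+c]$. In (a), use one interior point of
$[h_1,h_2]$ at sites $1,2$ and another at all other sites. In (b), use the
midpoints of the intervals.

The solution starting from $\bar x$ has $u=0$ and $p=q$. By Eq.~(\ref{pair}),
the ratio $\omega=p/v$ satisfies $\omega'\le\omega e^{-(1-2\omega)v}$. So
$\omega$ decreases, and $\omega'\le\omega e^{-\gamma v}$ with
$\gamma=1-2\omega_0>0$. Consequently
\[
p'\le r\omega'v\le(r/\gamma)\,\omega'(e^{\gamma v}-1)\le(r/\gamma)(\omega-\omega').
\]
It follows that $\sum_tp_t<\infty$. As $v'=rve^{-p}$, this solution has
$v_t=w_t\ge c_1r^t$ for some $c_1>0$, and $p_t=q_t$ is bounded.

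Let $n=\lceil\log_r((3r/c_1)\log X)\rceil$ and $\eta=c_0/(2X)$. Take
$M=\sup\bar x+1$ in Eq.~(\ref{lip}) and put $\rho=c/\Lambda_n$. Consider the
cube
\[
Q=\{\,|x_0(i)-\bar x(i)|\le\rho\ \text{ for }-n\le i\le n+3\,\}.
\]
Its $D=2n+4$ coordinates determine $p,v,w,q$ up to time $n$, and on $Q$ these
values stay within $1$ of those of the symmetric solution. By Eq.~(\ref{pair}),
$p_n+q_n\le C\exp(-c_1r^{n-1})\le CX^{-3}$, while $v_n$ and $w_n$ are of order
$\log X$. For large $X$, therefore, Lemma~\ref{l:pair} applies from time $n$ on
the set
\[
S=Q\cap\{|u_n|\le\eta\}.
\]
It gives $v_t>X$ for all $t\ge n+2\log_rX$, and so for all $t\ge3\log_rX$.

It remains to bound the volume of $S$. The function $u_n$ on $Q$ is odd under
the reflection $i\mapsto3-i$. So if $z,z'$ are independent and uniform on $Q$,
then $u_n(z)u_n(z')\le0$ with probability at least $\frac12$. In that case $u_n$
has a zero on the segment $z_\vartheta=(1-\vartheta)z+\vartheta z'$,
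$0\le\vartheta\le1$. Its Lipschitz constant in $\vartheta$ is at most
$4\Lambda_n\rho\le4$, so $z_\vartheta\in S$ for a set of $\vartheta$ of length
at least $\eta/4$. For each fixed $\vartheta$, the density of $z_\vartheta$ is
at most $2^D/|Q|=\rho^{-D}$. By Fubini's theorem, $\eta/8\le\rho^{-D}|S|$. Hence
\[
\Pp(S)\ge(c\rho)^D\eta/8\ge\eta\,e^{-Cn^3}.
\]
Since $n=O(\log\log X)$, this proves Eq.~(\ref{lower}).

\emph{Upper bound in (b).} For small $\epsilon$, Lemma~\ref{l:pair} applies from
time $0$, with $\eta_0$, to every pair of sites $3j+1,3j+2$. In particular, the
agents between the pairs stay below $1$. Also, $\delta_t$ has a limit
$\delta_\infty$, and $|\delta_t-\delta_\infty|\le2(p_t+q_t)$.

Suppose that $X$ is large and $v_t>X$ for some $t$. Then $s_t\ge X-r$, so
$|\delta_t|\le2r/X$. Since $s_{t-1}\ge s_t/r$, the lemma also gives
$\chi_t\le1/X$. Therefore
\begin{equation}\label{event}
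|\delta_\infty|\le\eta,\qquad\text{where now }\eta=(2r+2)/X .
\end{equation}
We show that the event (\ref{event}) has probability $O(\eta)$.

Let $n$ be the least integer with $r^{(n-1)/2}\ge2\log X$. On the event
(\ref{event}), for $k\le n$, we have $s_k\le(B+1)r^n=O(\log^2X)$ and
\[
|u_k|\le2s_k|\delta_k|\le2s_k\eta+4\chi_k .
\]
So $|u_k|+\chi_k\le L/2$ if $\epsilon$ is small and $X$ is large. This gives
$s_k\ge Br^{k/2}$. By the lemma, for $k\le n$,
\[
\chi_k\le m_k:=C_2\,\epsilon\exp(-r^{(k-1)/2}),\qquad
|\delta_k|\le\eta+2m_k,
\]
where $C_2$ depends only on $r$. In particular $|\delta_n|\le2\eta$.

Take two initial conditions in the event (\ref{event}) that differ only at site
$1$, with $\Delta=v_0-\tilde v_0>0$. Then
$\delta_0-\tilde\delta_0\ge\Delta/(B+1)$. Use Eq.~(\ref{lip}) with $M=B+1$. As
long as $\delta_k\ge\tilde\delta_k$,
\[
u_k=w_k(e^{\delta_k}-1)\ge w_k(e^{\tilde\delta_k}-1)
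\ge\tilde u_k-2|\tilde\delta_k|\Lambda_k\Delta .
\]
Summing the differences of $|d_j(0)|$ over $j<k$ gives
$|\log p_k-\log\tilde p_k|\le3k\Lambda_k\Delta$ when $p_0>0$. Hence
$|p_k-\tilde p_k|\le3km_k\Lambda_k\Delta$, which is trivial when $p_0=0$, and
likewise for $q$. The properties of $g$ now give
\[
\delta_{k+1}-\tilde\delta_{k+1}\ge\delta_k-\tilde\delta_k
-[4\eta+(8+6k)m_k]\,\Lambda_k\Delta .
\]
By Eq.~(\ref{lip}), $\sum_{k\ge0}(8+6k)m_k\Lambda_k\le C_3\epsilon$, where $C_3$
depends only on $r$. Also $n\Lambda_n\eta\to0$ as $X\to\infty$. For small
$\epsilon$ and large $X$, the total loss in $n$ steps is therefore at most
$\Delta/(2(B+1))$. By induction, $\delta_k\ge\tilde\delta_k$ throughout, and
\[
\frac{\Delta}{2(B+1)}\le\delta_n-\tilde\delta_n\le4\eta .
\]
Given all other initial wealths, the event (\ref{event}) thus confines $v_0$ to
a set of diameter at most $8(B+1)\eta$. Its probability is at most
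$8(B+1)\eta/\epsilon=O(1/X)$.
\end{proof}

Large fortunes in this model require a long run of precise adaptation. For this
reason determinism is essential to all the tails above.

\begin{theorem}\label{t:noise}
In Eq.~(\ref{model}) replace $r$ by independent capacities $r_t(i)\le R$, where
$R>1$, and suppose that each $\log r_t(i)$ has a density bounded by a constant
$f$. There is $c>0$ such that, for every $a>0$, every initial condition, all
large $X$ and all $t\ge\log_RX$,
\[
\Pp(x_t(i)>X)\le e^{-c(\log X)^2}.
\]
\end{theorem}

\begin{proof}
Put $n=\lfloor\frac12\log_RX\rfloor$ and $\zeta=X^{-1/2}\log(RX^{1/2})$. If
$x_t(i)>X$, then $x_s(i)\ge X^{1/2}$ for $t-n\le s\le t$. For $t-n\le s<t$ it
follows that $|d_s(i)|\le\log(Rx_s(i))\le\zeta x_s(i)$. This inequality confines
$\log x_s(i)$ to an interval of length at most $3\zeta$ that is determined by
$\Psi x_s(i)$.

Condition on all capacities up to time $s-1$ except $r_{s-1}(i)$. Then
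$\Psi x_s(i)$ is fixed, and $\log x_s(i)$, if finite, is a constant plus
$\log r_{s-1}(i)$. So the confinement has conditional probability at most
$3f\zeta$. Multiplying over the $n$ values of $s$ gives
$\Pp(x_t(i)>X)\le(3f\zeta)^n$.
\end{proof}

In summary, the Pareto behavior reported for this model is possible as an exact
law only in the region $\UU$. Outside it, any fitted power law must be cut off
at a wealth that does not depend on the system size. For $a<1$, the region
begins at $r=(1+\sqrt{1-a^2})/a$, and the possible indices are exactly $\nu>1$,
so the equations alone do not fix the exponent. At $a=2$, a tail of index one
develops from bounded random initial conditions with no noise in the dynamics.

Three questions are left open. We do not claim that the waves of
Theorem~\ref{t:pareto} are stable, and we have not determined which stationary
state random initial conditions select at $a=0.67$, $r=12$. We have not decided
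whether stationary Pareto tails exist at $a=a_m$ for odd $m$. Finally, for the
identically distributed initial conditions of Theorem~\ref{t:zipf}(a), we have
proved only the lower bound.

\begin{thebibliography}{99}

\bibitem{pareto} V. Pareto, \emph{Cours d'\'economie politique} (Rouge,
Lausanne, 1897).

\bibitem{bm} J.-P. Bouchaud, M. M\'ezard, Physica A \textbf{282}, 536 (2000).

\bibitem{ccm} A. Chatterjee, B. K. Chakrabarti, S. S. Manna, Physica A
\textbf{335}, 155 (2004).

\bibitem{source} J. R. S\'anchez, J. Gonz\'alez-Est\'evez, R. L\'opez-Ruiz,
M. G. Cosenza, \emph{A model of coupled maps with Pareto behavior},
arXiv:nlin/0701016; Eur. Phys. J. Special Topics \textbf{143}, 241 (2007).

\bibitem{sl} J. R. S\'anchez, R. L\'opez-Ruiz, \emph{A model of coupled-maps for
economic dynamics}, arXiv:nlin/0507054.

\bibitem{ge1} J. Gonz\'alez-Est\'evez, M. G. Cosenza, R. L\'opez-Ruiz, J. R.
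S\'anchez, Physica A \textbf{387}, 4637 (2008), arXiv:0801.0969; see also
arXiv:0712.2684.

\bibitem{ge2} J. Gonz\'alez-Est\'evez, M. G. Cosenza, O. Alvarez-Llamoza,
R. L\'opez-Ruiz, Physica A \textbf{388}, 3521 (2009), arXiv:0811.1064.

\bibitem{divita} A. Di Vita, \emph{Exponential or power law? How to select a
stable distribution of probability in a physical system}, arXiv:1711.07811.

\bibitem{hhj} J. Hofbauer, V. Hutson, W. Jansen, J. Math. Biol. \textbf{25}, 553
(1987).

\bibitem{an} V. S. Afraimovich, V. I. Nekorkin, Int. J. Bifurcation Chaos
\textbf{4}, 631 (1994).

\bibitem{fernandez} B. Fernandez, \emph{Selective chaos of travelling waves in
feedforward chains of bistable maps}, arXiv:1811.08310.

\bibitem{zg} P. Zgliczy\'nski, M. Gidea, J. Differential Equations \textbf{202},
32 (2004).

\bibitem{kulpa} W. Kulpa, Amer. Math. Monthly \textbf{104}, 545 (1997).

\bibitem{petersen} K. Petersen, \emph{Ergodic Theory} (Cambridge University
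Press, 1983).

\bibitem{sornette} D. Sornette, Int. J. Mod. Phys. C \textbf{13}, 133 (2002).

\end{thebibliography}

\end{document}
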